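# The loss of weight for composition operators with convex and Lipschitz pseudoconvex targets

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Every holomorphic self-mapping of the unit disk $\mathbb D$ induces a bounded composition operator on each Hardy and weighted Bergman space. In several variables boundedness survives only if the weight in the range space is raised. The purpose of this paper is to find out by how much.

Poletsky and Stessin [PS] used Monge–Ampère measures to define spaces $A^p_\alpha(D)$, $p>0$, $\alpha\ge-1$, on every hyperconvex domain $D\subset\mathbb C^n$. The value $\alpha=-1$ gives the Hardy space. Let us say that $D$ *admits the loss* $\Delta$ if the operator $C_Ff=f\circ F$ is bounded from $A^p_\alpha(D)$ into $A^p_{\alpha+\Delta}(\Omega)$ for all $p$ and $\alpha$, all hyperconvex domains $\Omega$ of any dimension, and all holomorphic mappings $F:\Omega\to D$.

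By [PS, Theorem 10.1], strongly pseudoconvex domains with $C^3$ boundary admit the loss $n-1$, and the ball admits no smaller one. This extended results of MacCluer and Mercer [MM], Cima and Mercer [CM], and Koo and Smith [KS]. Polydisks were treated by Stessin and Zhu [SZ]; see [BD] for recent work. Şahin [Sa] studied Carleson conditions for composition operators on complex ellipsoids. For convex domains and spaces defined by the Euclidean volume, which in general differ from ours, see [KL]. The proof in [PS] relies on a description of Carleson measures and on a smooth family of peak functions. Neither is available on a general target.

After the preparatory Sections 2 and 3, we prove in Section 4 that the loss $n-1$ is admitted whenever the Green and Carathéodory functions of $D$ are comparable (Theorem 4.2). This contains the theorem of [PS], with $C^2$ boundary. It also covers **all bounded convex domains**, with no assumption on smoothness or type.

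One might expect $n-1$ to be the answer for all hyperconvex domains, or at least for pseudoconvex domains with Lipschitz boundary. Our main result is that the critical loss for the latter class is a different number:
$$n-\frac1n .$$
In Section 5 we show that **every bounded pseudoconvex domain with Lipschitz boundary admits every loss $\Delta>n-1/n$** (Theorem 5.2). In Section 6 we construct, **for every $n\ge2$ and every $\Delta<n-1/n$, such a domain which does not admit the loss $\Delta$**, even for $\Omega=\mathbb D$ (Theorem 6.6).

Section 7 contains two simpler examples. One is a pseudoconvex domain with $C^\infty$ boundary which does not admit the loss $n-1$. The other is a hyperconvex domain which admits no finite loss. We do not decide whether the borderline loss $n-1/n$ is admitted by all Lipschitz pseudoconvex domains, and we do not determine the critical loss for smooth boundaries.

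Several ideas come from earlier work. Section 4 is suggested by the description of Demailly's measures through the $n$-th power of the pluricomplex Poisson kernel, known for strongly convex domains [BPT] and convex domains of finite type [ABF]. Section 5 uses an inequality of Błocki, which produces the exponent $1/n$ in the estimates of the Green function in [He], [B2] and [Ch]. The domain in Section 6 is twisted like the worm domain of Diederich and Fornæss [DF].

## 2. Background results

### 2.1. Monge–Ampère measures and the spaces

Throughout, $n\ge2$, hyperconvex domains are bounded, and $dd^c$ is normalized by $(dd^c\log|z|)^n=\delta_0$. Standard facts of pluripotential theory are taken from [Kl]. The letter $\phi$ always denotes a continuous nonnegative plurisubharmonic function.

An *exhaustion function* of $D$ is a continuous plurisubharmonic function $u:D\to[-\infty,0)$ tending to $0$ at $\partial D$. For $r<0$ the measure
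$$\mu_{u,r}=(dd^c\max\{u,r\})^n-\mathbf 1_{\{u\ge r\}}(dd^cu)^n$$
is positive, is carried by $\{u=r\}$, and has mass $\int_{\{u<r\}}(dd^cu)^n$. By the Lelong–Jensen formula [De], $\mu_{u,r}(\phi)$ increases with $r$ and
$$\int_{\{u<r\}}\phi\,(dd^cu)^n\le\mu_{u,r}(\phi).\tag{2.1}$$

Let $g=g_D(\cdot,o)$ be the pluricomplex Green function with pole $o$. Its sublevel sets are connected, and $\mu_{g,r}$ is a probability measure. We have $\psi(o)\le\mu_{g,r}(\psi)$ for every $\psi$ plurisubharmonic near $\{g\le r\}$. Put $M_\phi(t)=\mu_{g,-t}(\phi)$ and
$$\|f\|^p_{A^p_\alpha(D)}=\int_0^\infty t^\alpha e^{-t}M_{|f|^p}(t)\,dt\quad(\alpha>-1),\qquad \|f\|^p_{A^p_{-1}(D)}=\lim_{t\to0}M_{|f|^p}(t).$$
Another pole, or another exhaustion function of the class $\mathcal E(D)$ of [PS], gives an equivalent norm [PS, Section 3].

The extremal definition of $g$ yields the following *barrier principle*. Let $O\subset D$ be open with $o\notin\overline O$, and let $\varphi\le0$ be plurisubharmonic on $O$. If $\limsup\varphi\le g$ at every point of $D\cap\partial O$, then $\varphi\le g$ on $O$.

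### 2.2. Boundary measures

The next theorem is due to Demailly [De, Theorems 3.1, 3.4, 3.8 and Section 5].

**Theorem 2.1.** *Let $u$ be an exhaustion function of a hyperconvex domain $G$ with $\int_G(dd^cu)^n<\infty$.*

1. *As $r\to0$, the measures $\mu_{u,r}$ converge weakly to a measure $\mu_u$ on $\partial G$. If $u'\ge u$ is another exhaustion function, then $\int_G(dd^cu')^n\le\int_G(dd^cu)^n$.*
2. *The probability measures $\mu_w=\mu_{g_G(\cdot,w)}$ depend continuously on $w$, and $\psi(w)\le\mu_w(\psi)$ for plurisubharmonic $\psi\in C(\overline G)$.*
3. *If $\Lambda\in C(\partial G)$ and $\limsup_{z\to\xi}g_G(z,w)/u(z)\le\Lambda(\xi)$ for all $\xi\in\partial G$, then $\mu_w\le\Lambda^n\mu_u$.*

### 2.3. Two estimates

The first result below is due to Błocki [B1] and the second to Harrington [Ha].

**Theorem 2.2.** *If $h,v\le0$ are bounded plurisubharmonic functions on a bounded domain $G$ and $h\to0$ at $\partial G$, then*
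$$\int_G|h|^n(dd^cv)^n\le n!\,\|v\|_\infty^{n-1}\int_G|v|\,(dd^ch)^n.$$

**Theorem 2.3.** *A bounded pseudoconvex domain $D$ with Lipschitz boundary has an exhaustion function $u$ with $|u|\le C\operatorname{dist}(\cdot,\partial D)^\gamma$ for some $\gamma>0$.*

## 3. Means of plurisubharmonic functions

Let $F:\Omega\to D$ be a holomorphic mapping between hyperconvex domains. Choose $\zeta_0\in\Omega$ and put $o=F(\zeta_0)$. Let $\sigma_t$ be the image of $\mu_{g_\Omega(\cdot,\zeta_0),-t}$ under $F$. Since $g\circ F\le g_\Omega(\cdot,\zeta_0)$, this is a probability measure on $\{g\le-t\}$, and
$$\psi(o)\le\sigma_t(\psi)\tag{3.1}$$
whenever $\psi$ is plurisubharmonic near $\{g\le-t\}$. Equality holds for pluriharmonic $\psi$. The function $\sigma_t(\phi)$ decreases in $t$. Hence, for $\beta>-1$ and $t_0>0$,
$$\|C_Ff\|^p_{A^p_\beta(\Omega)}\le C(\beta,t_0)\int_0^{t_0}t^\beta\sigma_t(|f|^p)\,dt.\tag{3.2}$$

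Our task is thus to compare $\sigma_t(\phi)$ with $M_\phi$. We will use a weighted form of the Chern–Levine–Nirenberg inequality. Its proof follows that of [PS, Theorem 3.1].

**Lemma 3.1.** *Let $0<s<t$, and let $\psi$ be plurisubharmonic on $\{g<-s\}$ with $0\le\psi\le H$. Then*
$$\int_{\{g<-t\}}\phi\,(dd^c\psi)^n\le\Big(\frac H{t-s}\Big)^nM_\phi(s).$$

*Proof.* Take $s<s'<t$ and $H'>H$. The integral is lower semicontinuous under decreasing regularization of $\psi$, so we may assume that $\psi$ is smooth near $\{g\le-s'\}$. The function
$$u=\max\Big\{g,\ -t+\frac{t-s'}{H'}\psi\Big\}$$
equals the second entry on $\{g<-t\}$ and equals $g$ near $\{g=-s'\}$. Extended by $g$, it is an exhaustion function of $D$ with $\mu_{u,-s'}=\mu_{g,-s'}$. By (2.1), the integral is at most $(H'/(t-s'))^nM_\phi(s)$. Let $s'\to s$ and $H'\to H$. ∎

## 4. Composition operators induced by mappings into convex domains

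In this section we suppose that for every pole $o$ there is $A\ge1$ such that
$$c(z):=\sup\{\log|h(z)|:\ h:D\to\mathbb D\text{ holomorphic},\ h(o)=0\}\ge Ag(z),\qquad z\in D.\tag{4.1}$$
The ratio $c/g$ is always bounded on compact sets, so this is a condition near $\partial D$.

If $c_D$ is the Carathéodory distance and $l_D$ the Lempert function, then
$$c=\log\tanh c_D(\cdot,o)\le g\le\log\tanh l_D(\cdot,o).$$
On convex domains $c_D=l_D$ [Le], so (4.1) holds with $A=1$. On strongly pseudoconvex domains with $C^2$ boundary $l_D-c_D$ is bounded [Ni], so (4.1) holds there as well.

Write $P(a)=(1-|a|^2)/|1-a|^2$.

**Lemma 4.1.** *For every $s>0$ there are a domain $G$ with $\{g<-s\}\subset G\Subset D$, an exhaustion function $u\le g+s$ of $G$, and holomorphic functions $h_z$ on $D$, $z\in\overline G$, such that:*

1. *$h_z(o)=0$, $h_z(z)=e^{u(z)}$ and $|h_z|\le e^u$ on $\overline G$;*
2. *$u$ has finite Monge–Ampère mass and $\mu_u(\phi)\le(4A)^nM_\phi(s/4A)$;*
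3. *$\mu_w=k(w,\cdot)\mu_u$ for $w\in G$, where $k$ is a Borel function with $0\le k(w,\xi)\le P(h_\xi(w))^n$.*

*Proof.* On the compact set $\{g=-s/2A\}$ we have $c\ge-s/2$. So we can choose functions $H_1,\dots,H_N$ from the family in (4.1) and an even integer $q$ such that
$$u=s+\log\|H\|,\qquad \|H\|=\Big(\frac1N\sum|H_j|^q\Big)^{1/q},$$
is positive on this set. On $D$ we have $u\le s+c\le s+g$. Let $G$ be the component of $\{u<0\}$ containing $o$. Then $\{g<-s\}\subset G$ and $\overline G\subset\{g<-s/2A\}$. Put
$$h_z=\frac{e^s}{N}\|H(z)\|^{1-q}\sum_j\overline{H_j(z)}\,|H_j(z)|^{q-2}H_j,$$
and $h_z=0$ if $H(z)=0$. Hölder's inequality gives (1).

For $r<0$, Lemma 3.1 applied to $\max\{u,r\}-r$ gives
$$\mu_{u,r}(\phi)\le\big(4A(s-r)/s\big)^nM_\phi(s/4A).$$
Taking $\phi=1$ shows that the mass is finite. Letting $r\to0$ proves (2).

Finally,
$$g_G(z,w)\ge\log\left|\frac{h_z(z)-h_z(w)}{1-\overline{h_z(w)}h_z(z)}\right|.$$
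As $z\to\xi\in\partial G$, we have $h_z(z)=e^{u(z)}\to1$ and $h_z(w)\to h_\xi(w)$. The right side divided by $u(z)$ therefore tends to $P(h_\xi(w))$. Theorem 2.1 gives (3). The density can be chosen jointly Borel because $\mu_w$ is continuous in $w$. ∎

**Theorem 4.2.** *Let $D\subset\mathbb C^n$ be a hyperconvex domain satisfying (4.1). In particular, $D$ may be any bounded convex domain, or any strongly pseudoconvex domain with $C^2$ boundary. Then for every hyperconvex $\Omega$, every holomorphic $F:\Omega\to D$, and all $p>0$, $\alpha\ge-1$,*
$$\|C_Ff\|^p_{A^p_{\alpha+n-1}(\Omega)}\le C\|f\|^p_{A^p_\alpha(D)}.$$
*If the poles are chosen as in Section 3, then $C$ depends only on $n$, $\alpha$ and $A$.*

*Proof.* Apply Lemma 4.1 with $s\le1/2$, and let $2s\le t\le1$. If $g(w)\le-t$, then $\delta(w):=1-e^{u(w)}\ge t/3$ and $P(h_\xi(w))\le2/\delta(w)$. The function $P\circ h_\xi$ is pluriharmonic on $G$ and equals $1$ at $o$. By (3.1),
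$$a_t(\xi):=t^{n-1}\int k(w,\xi)\,d\sigma_t(w)\le6^{n-1}.\tag{4.2}$$
Since $\phi(w)\le\mu_w(\phi)$, the choice $s=t/2$ gives
$$\sigma_t(\phi)\le Ct^{1-n}M_\phi(t/8A).$$
Together with (3.2), this proves the theorem for $\alpha>-1$.

For $\alpha=-1$ we need an almost orthogonality between different levels. We claim that for $2s\le t,t'\le1$ and $g(w)\le-t$,
$$\mu_w(a_{t'})\le C\min\{1,(t'/t)^{1/2}\}.\tag{4.3}$$
By (4.2) we may assume $t'\le t$. Put $\delta=\delta(w)$ and, for $R>0$,
$$Q=\operatorname{Re}\frac{R\delta}{R\delta+1-h_w}.$$
This function is pluriharmonic near $\overline G$ and satisfies $0\le Q\le1$ on $\overline G$. Hence $\mu_w(1-Q)=1-Q(w)\le1/R$. Also
$$\int Qa_{t'}\,d\mu_u=t'^{\,n-1}\sigma_{t'}(Q)=t'^{\,n-1}Q(o)\le t'^{\,n-1}R\delta.$$
Split $a_{t'}=(1-Q)a_{t'}+Qa_{t'}$, and use $k(w,\cdot)\le(2/\delta)^n$ in the second term. We get
$$\mu_w(a_{t'})\le C/R+CR\,(t'/t)^{n-1}.$$
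The choice $R=(t/t')^{1/2}$ proves (4.3).

Consider the measure $d\nu=t^{n-2}d\sigma_t(w)\,dt$, $2s\le t\le1$, and the operator $T:L^2(\mu_u)\to L^2(\nu)$ given by $T\varphi(t,w)=\mu_w(\varphi)$. The operator $TT^*$ has the nonnegative symmetric kernel
$$K(w,w')=\int k(w,\xi)k(w',\xi)\,d\mu_u(\xi).$$
By (4.3), for $g(w)\le -t$,
$$\int K(w,w')\,t'^{-1/4}d\nu(t',w')=\int_{2s}^1\mu_w(a_{t'})\,t'^{-1/4}\frac{dt'}{t'}\le Ct^{-1/4}.$$
Schur's test gives $\|T\|\le C(n)$. Since $|f|^{p/2}\le T(|f|^{p/2})$,
$$\int_{2s}^1t^{n-2}\sigma_t(|f|^p)\,dt\le C\mu_u(|f|^p)\le C(4A)^n\|f\|^p_{A^p_{-1}(D)}.$$
Let $s\to0$ and use (3.2). ∎

## 5. Composition operators induced by mappings into Lipschitz pseudoconvex domains

Now let $D$ be a hyperconvex domain such that, for some $\gamma>0$,
$$\min\{|g|,1\}\le C_0\operatorname{dist}(\cdot,\partial D)^\gamma.\tag{5.1}$$
By Theorem 2.3 and the barrier principle, every bounded pseudoconvex domain with Lipschitz boundary has this property. It does not depend on the pole. Below, $t$ is small, $\epsilon=t^{2/\gamma}$ and $\Lambda=\log(1/t)$. Constants depend only on $D$ and $o$.

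The first part of the next lemma is the familiar translation argument of Walsh (cf. [Ch]).

**Lemma 5.1.** *If $g(z)\le-t$ and $|a|\le\epsilon$, then $z+a\in D$ and $g(z+a)<-t/4$. Moreover,*
$$\phi(z)\le C\Lambda^nt^{-n}M_\phi(t/8).$$

*Proof.* By (5.1), $\operatorname{dist}(z,\partial D)>2\epsilon$. On $\{g\le-1\}$ we have $g(\cdot+a)\le-1/2$ by the continuity of $e^g$. On the set $\{g>-1,\ \operatorname{dist}(\cdot,\partial D)>2\epsilon\}$ the barrier principle gives
$$2g(\cdot+a)-C_0(2\epsilon)^\gamma\le g.$$
Since $\epsilon^\gamma=t^2$, the first assertion follows.

The function $\psi=\log\max\{|\cdot-z|/\epsilon,1\}$ lies between $0$ and $C\Lambda$ on $D$. Its Monge–Ampère measure is the normalized area of a sphere centered at $z$ and contained in $\{g<-t/4\}$. Apply the mean value inequality and Lemma 3.1. ∎

**Theorem 5.2.** *Let $D\subset\mathbb C^n$ be a bounded pseudoconvex domain with Lipschitz boundary or, more generally, a hyperconvex domain satisfying (5.1). For every hyperconvex $\Omega$ and every holomorphic $F:\Omega\to D$ we have, for small $t$,*
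$$\sigma_t(\phi)\le C\,t^{-(n-1/n)}\log^n(1/t)\,M_\phi(t/32).\tag{5.2}$$
*Consequently, $C_F$ is bounded from $A^p_\alpha(D)$ into $A^p_\beta(\Omega)$ whenever $p>0$, $\alpha\ge-1$ and $\beta>\alpha+n-1/n$.*

*Proof.* Put $M=M_\phi(t/32)$ and $G=\{g<-t/32\}$. Let $\tilde\sigma$ be the convolution of $\sigma_t$ with the normalized volume of the ball $B(0,\epsilon)$. Then $\sigma_t(\phi)\le\tilde\sigma(\phi)$. By Lemma 5.1, the absolutely continuous measure $\tilde\sigma$ is carried by $\{g\le-t/4\}$, and on this set
$$\phi\le y_0:=C\Lambda^nt^{-n}M.$$

We estimate the distribution function of $\phi$. For $y>0$ and $r\ge t/4$, let
$$E=\{\phi\ge y\}\cap\{-2r\le g\le-r\},$$
and let $h$ be the regularized relative extremal function of $E$ in $G$. Thus $-1\le h\le0$, $h\to0$ at $\partial G$, $h=-1$ almost everywhere on $E$, and $(dd^ch)^n$ is carried by $E$. Lemma 3.1, applied on $\{g<-r/2\}$, gives
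$$\int_G|g|\,(dd^ch)^n\le\frac{2r}y\int_E\phi\,(dd^ch)^n\le\frac{Cr^{1-n}M}y.\tag{5.3}$$

Let $m(R)$ be the mean of $h$ over $B(o,R)$. Fix $R_0$ such that $B(o,2R_0)\Subset G$ for all small $t$. Applying (3.1) to the translates $h(\cdot+a)$, $|a|\le\epsilon$, we get
$$\tilde\sigma(E)\le\int|h|\,d\tilde\sigma\le|m(\epsilon)|.$$
The function $m$ is nonpositive and convex in $\log R$. Comparison of its values at $\epsilon$, $R_0$ and $2R_0$ gives $|m(\epsilon)|\le C\Lambda|m(R_0)|$.

Fix $R_1>\operatorname{diam}D$, and take $A_1$ so large that $v=\max\{|z-o|^2-R_1^2,A_1g\}$ equals its first entry on $B(o,R_0)$. Since $|v|\le A_1|g|$, Hölder's inequality, Theorem 2.2 and (5.3) yield
$$|m(R_0)|^n\le C\int_G|h|^n(dd^cv)^n\le Cr^{1-n}M/y.$$
Summing the resulting estimates of $\tilde\sigma(E)$ over $r=2^jt/4$, $j\ge0$, we obtain
$$\tilde\sigma\{\phi\ge y\}\le C\Lambda\,(t^{1-n}M/y)^{1/n}.$$
Integration over $0<y<y_0$ gives
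$$\tilde\sigma(\phi)\le C\Lambda\,(t^{1-n}M)^{1/n}y_0^{1-1/n}\le C\Lambda^nt^{-(n-1/n)}M.$$
This is (5.2). The last assertion follows from (3.2). ∎

## 6. Sharpness of the exponent $n-1/n$

Fix $0<\varepsilon<1/(10n)$ and put
$$a=\tfrac12-n\varepsilon,\qquad\kappa=4n/\varepsilon^2,\qquad\gamma=1/(4\kappa).$$
For a large integer $\lambda$ put
$$\eta=\lambda^{-\varepsilon},\qquad\rho=\eta^{\varepsilon/4},\qquad\tau=\eta^2/\lambda,\qquad r=\rho^{4n}\tau^a.$$
Note that $\rho^\kappa=\lambda^{-n}$ and $\eta^a\le\rho^{32}$. In this section the constants $c,C$, and those implicit in $\asymp$ and $O(\cdot)$, do not depend on $\lambda$ or on the index $k$ introduced below.

We first narrow a sector at $2n-2$ places, in a way that depends on the other variables. Each pair of narrow places divides the Green function by $\lambda$. An analytic disk gets through each pair by splitting into about $\lambda$ sheets, and afterwards all the sheets come together. We then insert a sequence of such models into one Lipschitz domain and join their disks.

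### 6.1. The model

Let $V=\{\xi\in\mathbb C:\operatorname{Re}\xi>1-\big||\operatorname{Im}\xi|-1\big|\}$. It contains the sector $S=\{|\arg\xi|<\pi/4\}$ and coincides with $S$ in the unit disk. For $w\in\mathbb D^{n-1}$ and $1\le j\le n-1$ set
$$\omega_{4j-2}(w)=1-|w_j|^2,\qquad\omega_{4j+1}(w)=\operatorname{Re}\frac{\gamma}{\gamma+2(1-w_j^\lambda)}.$$
These functions are plurisuperharmonic, take values in $(0,1]$, and have gradients of length at most $2\lambda/\gamma$.

Let $X_\lambda$ consist of the points $(\xi,w)\in V\times\mathbb D^{n-1}$ which, if $|\xi|<1$, satisfy
$$\operatorname{Re}\xi>r|w|^2\tag{6.1}$$
and, for each of the above indices $l$,
$$|\arg\xi|<\omega_l(w)+\gamma\operatorname{Re}\Big(1+\frac{\xi}{\rho^l}+\Big(\frac{\rho^{l+1}}{\xi}\Big)^{1/2}\Big).\tag{6.2}$$
All terms on the right of (6.2) are positive. Both conditions hold automatically for $|\xi|\ge1/2$, and both are given by plurisubharmonic functions on $S\times\mathbb D^{n-1}$. Thus $X_\lambda$ is pseudoconvex.

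**Lemma 6.1.** *Suppose that a $C^1$ curve in $\mathbb C\times\mathbb D^{n-1}$ starts in $X_\lambda$ and that its velocity satisfies $\xi'\ne0$, $|\arg\xi'|\le\gamma/10$ and $|w'|\le\gamma^2|\xi'|/(20\lambda)$. Then it stays in $X_\lambda$.*

*Proof.* We may assume $|\xi'|=1$. The conditions $\xi\in V$ and (6.1) are clearly preserved. Suppose that equality occurs in (6.2), with $y=\arg\xi>0$, say. Then $\gamma\le y<\pi/4$ and $\gamma|\rho^{l+1}/\xi|^{1/2}\le y/\cos(\pi/8)$. The derivative of the left side minus the right side, multiplied by $|\xi|$, is at most
$$-\sin y+\frac\gamma{10}+\frac\gamma{10}+\frac{y}{2\cos(\pi/8)}\le(-0.9+0.2+0.55)\,y<0.$$
So there is no first point of equality. ∎

We will use the function $b(x)=ix+\sqrt{1-x^2}=e^{i\arcsin x}$. It maps the upper half-plane $\mathbb H$ onto the right half of $\mathbb D$, and $|b(x)|\le1/|x|$ on $\mathbb H$. It extends holomorphically to $|x|<1$ and is unimodular on $(-1,1)$, with $b(0)=1$ and $b'(0)=i$.

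**Lemma 6.2.** *Fix $\xi_*\ge1$ and $\beta>-1$. For large $\lambda$ there are a holomorphic mapping $\Gamma=(\xi,w):\mathbb D\to S\times\mathbb D^{n-1}$ and an open set $E\subset\{\zeta\in\mathbb D:|1-\zeta|\le8\eta\}$ such that:*

1. *$\Gamma(0)=(\xi_*,0)$, $|\xi|\le\sqrt2\,\xi_*$ and $\operatorname{Re}w_1\ge-0.55$;*
2. *the $\lambda^{-3}$-neighborhood of $\Gamma(\mathbb D)$ lies in $X_\lambda$;*
3. *$|\xi|\le\rho^2r$ on $E$, and $\int_E(1-|\zeta|)^\beta dA\ge c\,\lambda^{-n(\beta+1)-1}\eta^{(n+2)(\beta+2)}$.*

*Proof.* Define
$$\Theta(Y)=Y\,b\Big(\frac{i(1-Y)}{\eta(1+Y)}\Big),\qquad Y_0=\zeta,\quad\zeta_j=\Theta(Y_{j-1}),\quad Y_j=\zeta_j^\lambda\quad(1\le j\le n-1).$$
Write $Y=Y_{n-1}$ and $m=(1-Y)/(1-Y+\tau)$, and put
$$w_j=m\zeta_j,\qquad\xi=\xi_*\big(1-(1-\eta\tau)Y\big)^a\prod_{i=0}^{n-2}\big(1-(1-\eta)Y_i\big)^\varepsilon.$$
We have $|m-\frac12|<\frac12$, and $\zeta_1$ is within $2\eta$ of the right half-disk. This gives the bound for $\operatorname{Re}w_1$. The rest of (1) is clear.

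We turn to (2). We have $|m|\le(1+\tau/2)^{-1}$, $|\arg\xi|\le\pi/4-\pi\varepsilon/2$, and
$$|\xi|\asymp(\eta\tau+|1-Y|)^a\prod_{i=0}^{n-2}(\eta+|1-Y_i|)^\varepsilon.\tag{6.3}$$
In particular $|\xi|\ge1/\lambda$. So the neighborhood in question lies in $S\times\mathbb D^{n-1}$. Next, $|w|^2\le n|m|^2\le n(|1-Y|/\tau)^a$. By (6.3), $r|w|^2\le C\rho^4\operatorname{Re}\xi$, so (6.1) holds in the neighborhood.

For (6.2) it suffices to show that at each point of $\Gamma(\mathbb D)$ some term on the right exceeds $0.9$. Such a term stays above $\pi/4$ under a perturbation of size $\lambda^{-3}$. The bound $|\zeta_j|\le2\eta/|1-Y_{j-1}|$ and descending induction show that
$$|\zeta_j|\ge1/4\quad\Longrightarrow\quad|1-Y_i|\le8\eta\ \text{ for all }i<j.\tag{6.4}$$

Let $l=4j-2$. If $|\zeta_j|<1/4$, then $\omega_l>15/16$. Otherwise $|\xi|\le C\rho^{4j}$ by (6.3) and (6.4), and the last term in (6.2) is large.

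Let $l=4j+1$. One of the last two terms in (6.2) is large unless $\rho^{4j+3}<|\xi|<\rho^{4j+1/2}$. Assume these inequalities.

- If $|1-Y_j|>\rho^{1/2}$, then (6.4) gives $|Y_i|<1/4$ for all $i>j$. Hence $|\xi|\ge c\rho^{4j+1/4}$, which is impossible.
- If $|1-Y|\le\eta$, then (6.4) gives $|\xi|\le C\rho^{4n-4}\eta^a\le C\rho^{4n}$, which is also impossible.

Therefore $Y_j=1+o(1)$ and $|m-1|\le\tau/\eta=\eta/\lambda$. It follows that $w_j^\lambda=m^\lambda Y_j=1+o(1)$ and $\omega_l=1+o(1)$. This proves (2).

Let $E=\{|1-Y|<\eta\tau\}$. By (6.4) and (6.3), on $E$ we have $|1-\zeta|\le8\eta$ and $|\xi|\le C\rho^{-4}\eta^ar\le\rho^2r$.

It remains to estimate $\nu(E)$, where $d\nu=(1-|\zeta|)^\beta dA$. In terms of the argument $x$ of $b$, the function $\Theta$ equals $\exp(i\arcsin x+2i\arctan\eta x)$. Hence it has an inverse branch on a disk $\mathcal U$ about $1$ which does not depend on $\lambda$. This branch maps $\mathcal U\cap\mathbb D$ into $\mathbb D$ and multiplies both lengths and distances to the unit circle by $\asymp\eta$. So it multiplies $\nu$ by $\asymp\eta^{\beta+2}$.

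A point of $\{1/2<|\zeta|<1\}$ has at least $c\lambda$ roots of order $\lambda$ in $\mathcal U$. Passing from a subset of this annulus to the set of these roots multiplies $\nu$ by at least $c\lambda^{-\beta-1}$. Start from $\{Y\in\mathbb D:|1-Y|<\eta\tau\}$, and alternately take roots and apply the inverse branch, $n-1$ times each. We get
$$\nu(E)\ge c(\eta\tau)^{\beta+2}\big(\lambda^{-\beta-1}\eta^{\beta+2}\big)^{n-1},$$
which is (3). ∎

### 6.2. The domain

Let $L>0$. Write $z=(z',z_n)$ and set
$$W=\{z'\in\mathbb D^{n-1}:|z_1+\tfrac34|>\tfrac1{20}\},\qquad\chi(z_1)=\max\{0,-\operatorname{Re}z_1-\tfrac35\},$$
$$\vartheta(z)=\operatorname{Arg}\big(z_ne^{-iL\log|z_1+3/4|}\big),$$
$$B=\{z:\ z'\in W,\ 0<|z_n|<1,\ \chi(z_1)<\vartheta(z)<3\pi/4\}.$$
The function $\vartheta$ is pluriharmonic where $|\vartheta|<\pi$, so $B$ is pseudoconvex.

Let $\lambda_k$ be integers which are large enough and increase fast enough, and let $\ell_k\asymp\lambda_k^{-2}$. These numbers and $L$ will be specified in Section 6.3. Put $\theta=\gamma/1000$. On $U=\{|\xi|<5,\ \operatorname{Re}w_1>-2/3\}$ define the charts
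$$\Psi_k(\xi,w)=\Big(w,\ \ell_k\exp\big(i\theta(1+\xi)+iL\operatorname{Log}(w_1+\tfrac34)\big)\Big).\tag{6.5}$$
In the $k$-th chart $\vartheta=\theta(1+\operatorname{Re}\xi)$ and $|z_n|\asymp\ell_k$. In particular, the charts have disjoint images. Define
$$D=B\setminus\bigcup_k\Psi_k(U\setminus X_{\lambda_k}).$$
The points of $B$ in a chart satisfy $\operatorname{Re}\xi>-1$ and $\operatorname{Re}w_1>-3/5-6\theta$. The deleted ones also satisfy $|\xi|<4$. Thus nothing is deleted near the edges of the charts.

**Lemma 6.3.** *$D$ is a bounded pseudoconvex domain with Lipschitz boundary.*

*Proof.* The set $D$ is open and locally pseudoconvex in $B$, hence pseudoconvex. In a chart, increasing $\vartheta$ by a rotation of $z_n$ means increasing $\operatorname{Re}\xi$. By Lemma 6.1, every point of $D$ can be joined in this way to the connected set $B\cap\{\vartheta>1/2\}\subset D$.

Let $z^*\in\partial D$. If $|z^*_n|=1$, then $D=B$ near $z^*$, and the Lipschitz property is evident in the coordinates $(z',\log|z_n|,\vartheta)$.

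Suppose $|z_n^*|<1$. Take a very short vector $e'$ pointing strictly into $W$ at $(z^*)'$, and let $e_n=i\exp(iL\log|z_1^*+3/4|)$. It suffices to show that, within a small ball about $z^*$, motion along any vector $v$ close to $(e',e_n)$ does not lead out of $D$. Indeed, an open set which is locally invariant under an open cone of translations is locally the epigraph of a Lipschitz function.

The condition $z'\in W$ is preserved. The derivatives of $\vartheta$ and $\vartheta-\chi$ along $v$, multiplied by $|z_n|$, are as close to $\cos\vartheta$ as we wish. Since $0\le\chi\le2/5$, the inequalities $\chi<\vartheta<3\pi/4$ are preserved. The set $\{z_n=0\}$ cannot be reached, because just before that moment $\vartheta$ would be close to $-\pi/2$. Finally, in the $k$-th chart the velocity is
$$w'=(v_1,\dots,v_{n-1}),\qquad\xi'=\frac1{i\theta}\Big(\frac{v_n}{z_n}-\frac{iLv_1}{z_1+3/4}\Big).$$
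Here $|\arg\xi'|\le7\theta$ and $|\xi'|\ge c\lambda_k^2$, so Lemma 6.1 applies for every $k$. ∎

Choose the pole $o\in D$ with $\vartheta(o)=1$. Then $|g|\le C_0$ in all the charts. In the next two lemmas we fix a large $k$, put $\lambda=\lambda_k$, and work in the $k$-th chart. Let
$$N=D\cap\{|\xi|<1\},\qquad K=N\cap\{\operatorname{Re}\xi<r/32\},\qquad\delta=\lambda^{-n+2n\varepsilon}.$$

**Lemma 6.4.** *We have $\mu_{g,-t}(K)\le C\delta^n$ for all $t>0$, and $\mu_{g,-t}(K)=0$ for $t>\delta$.*

*Proof.* All sets below are subsets of $N$. Suppose that $|g|\le A$ on $\{|\xi|\le\rho^l,\ \omega_l\ge\gamma\}$. We claim that
$$|g|\le A\omega_l/\gamma+4C_0\lambda^{-n}\quad\text{on }\{|\xi|\le\rho^{l+1}\}.\tag{6.6}$$
This is clear where $\omega_l\ge\gamma$. On $O=\{|\xi|<\rho^l,\ \omega_l<\gamma\}$ consider the plurisubharmonic function
$$\varphi=-A\omega_l/\gamma-2C_0\big(\operatorname{Re}[(\xi/\rho^l)^\kappa]+\lambda^{-n}\big).$$
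If $\rho^{l+1}\le|\xi|\le\rho^l$ and $\omega_l\le\gamma$, then (6.2) gives $\kappa|\arg\xi|<1$. If $|\xi|\le\rho^{l+1}$, then $|\xi/\rho^l|^\kappa\le\lambda^{-n}$. So the expression in parentheses is nonnegative on $O$, and it exceeds $1/2$ on $D\cap\partial O\cap\{|\xi|=\rho^l\}$. Hence $\varphi\le0$ on $O$ and $\varphi\le g$ on $D\cap\partial O$. The barrier principle gives (6.6).

Let $A_j=\sup\{|g|:|\xi|\le\rho^{4j-2}\}$. The inequality $\omega_{4j+1}\ge\gamma$ implies $|w_j|^\lambda\ge1/2$, and hence $\omega_{4j-2}\le2/\lambda$. Applying (6.6) first with $l=4j-2$ and then with $l=4j+1$, we get
$$A_{j+1}\le C(A_j/\lambda+\lambda^{-n}).$$
Thus $A_n\le C\lambda^{1-n}$.

The harmonic measure of the circular arc of $S\cap\mathbb D$ is at most $C\operatorname{Re}(\xi^2)$ for $|\xi|\le1/2$. Use it as a barrier on $\{|\xi|<\rho^{4n-2}\}$. With $x=\xi/r$ we obtain
$$|g|\le CA_n\rho^4\tau^{2a}\operatorname{Re}(x^2)\le\delta\operatorname{Re}(x^2),\qquad|x|\le1.\tag{6.7}$$
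This proves the second assertion.

For $|w^0|\le1/4$, the affine function $|w|^2-|w-w^0|^2-\operatorname{Re}x$ is negative on $N$ and is at most $-1/16$ where $\operatorname{Re}x=1/4$. By (6.7), $16\delta$ times this function is a barrier on $\{\operatorname{Re}x<1/4\}$. Taking $w^0=w$ gives $g\ge16\delta(|w|^2-\operatorname{Re}x)$ on
$$K'=N\cap\{\operatorname{Re}x<\tfrac1{16}\}=\{|\operatorname{Im}x|<\operatorname{Re}x,\ |w|^2<\operatorname{Re}x<\tfrac1{16}\}.$$
The last equality holds because (6.2) is automatic for $|\xi|\le r$.

In the coordinates $(x,w)$, $K'$ is a fixed convex domain. It has the exhaustion function
$$u_0=\max\{-\operatorname{Re}(x^2),\ |w|^2-\operatorname{Re}x,\ \operatorname{Re}x-\tfrac1{16}\}.$$
The mass of $u_0$ on $K'$ is finite, since $u_0$ is continuous and plurisubharmonic on $\mathbb C^n$. The function $u=\max\{g,32\delta(\operatorname{Re}x-\frac1{16})\}$ is an exhaustion function of $K'$ with $u\ge32\delta u_0$, and $u=g$ on the open set $K$. By Theorem 2.1,
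$$\mu_{g,-t}(K)=\mu_{u,-t}(K)\le\int_{K'}(dd^cu)^n\le C\delta^n.\qquad∎$$

**Lemma 6.5.** *Let $p>0$ and $\alpha\ge-1$. For large $k$ there is a holomorphic function $f_k$ on $D$ such that $|f_k|\ge1/2$ on $N\cap\{|\xi|\le2\rho^2r\}$ and*
$$\|f_k\|^p_{A^p_\alpha(D)}\le C\delta^{n+\alpha+1}.$$

*Proof.* For a fixed integer $I$ let $f^0=(1+\xi/(\rho r))^{-I}$. On the part of $D$ lying in the chart, $|f^0|\le1$, and $|f^0|\le C\rho^I$ outside $K$. Also $f^0=1+o(1)$ for $|\xi|\le2\rho^2r$.

Let $B'\supset B$ be the pseudoconvex domain defined by
$$|z_j|<1.01\ \ (j<n),\qquad|z_1+\tfrac34|>\tfrac1{25},\qquad0<|z_n|<2,\qquad\chi-\theta<\vartheta<\tfrac{4\pi}5.$$
Its points in the chart satisfy $\operatorname{Re}w_1>-3/5-7\theta$. Take a smooth cutoff $\psi(\xi)$ equal to $1$ for $|\xi|\le3$ and to $0$ for $|\xi|\ge4$. Then $f^0\bar\partial\psi$ extends by zero to a smooth closed form on $B'$. Hörmander's theorem [Hö, Theorem 4.4.2], with the weight $\log|z_n|^2$, gives $v$ such that $\bar\partial v=f^0\bar\partial\psi$ and
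$$\int_{B'}|v|^2|z_n|^{-2}dV\le C\int_{B'}|f^0\bar\partial\psi|^2|z_n|^{-2}dV\le C\rho^{2I}\ell_k^{-2}.$$

Each $z\in B$ is the center of a polydisk in $B'$ with radii $c,\dots,c,c|z_n|$. On the unit polydisk one has $|v(0)|\le C(\|v\|_{L^2}+\|\bar\partial v\|_{L^\infty})$. Rescaling gives $|v|\le C\rho^I/\ell_k$ on $B$.

The function $f_k=\psi f^0-v$ is holomorphic on $D$. Since $\ell_k\asymp\lambda^{-2}$, we can fix $I$ so large that $v=o(1)$ and $|f_k|^p\le\delta^{n+\alpha+1}$ on $D\setminus K$. Then $|f_k|\le2$ on $K$, and Lemma 6.4 gives the estimate of the norm. ∎

### 6.3. The mapping

**Theorem 6.6.** *Let $n\ge2$, $\alpha\ge-1$ and $-1\le\beta<\alpha+n-1/n$. There are a bounded pseudoconvex domain $D\subset\mathbb C^n$ with Lipschitz boundary and a holomorphic mapping $F:\mathbb D\to D$ such that, for every $p>0$, the operator $C_F$ is not bounded from $A^p_\alpha(D)$ into $A^p_\beta(\mathbb D)$.*

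*Proof.* The spaces grow with $\beta$, so we may assume $\beta>-1$. We construct $F$ on $\mathbb H$.

Fix an integer $J\ge4/\varepsilon$ and let
$$q(y)=\int_0^y\sin^{2J}s\,ds\Big/\int_0^\pi\sin^{2J}s\,ds.$$
This entire function satisfies $q(y+\pi)=q(y)+1$ and $q(y)=O(y^{2J+1})$ at $0$. For $x\in\mathbb H$ put
$$h(x)=\frac{2\pi}Q\,q(\log(x+i)),\qquad T(x)=\frac9{20}\big(e^{ih(x)}-1\big),$$
where the integer $Q$ is so large that $|\operatorname{Im}h|<1/100$. Then $\operatorname{Re}h$ is bounded below, $|T|<0.91$ and $|T+3/4|>0.14$.

Take $L=Q/\varepsilon$, a small $\ell_0>0$ to be fixed below, and integers $m_k$ which are large enough and increase fast enough. Put
$$x_k=e^{\pi Qm_k},\qquad\lambda_k=\lfloor x_k^{1/\varepsilon}\rfloor,\qquad\ell_k=\ell_0e^{-2\pi Lm_k}\asymp\lambda_k^{-2}.$$
Let $D$ be the corresponding domain. Let $\Gamma_k$ and $E_k$ be given by Lemma 6.2 with $\lambda=\lambda_k$ and $\xi_*=1/\theta$. Write $b_k(x)=b(x-x_k)^{2J}$ and define
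$$(\xi,z')=(\xi_*,T,0,\dots,0)+\sum_k\big(\Gamma_k\circ b_k-\Gamma_k(0)\big).$$
By the Schwarz lemma the $k$-th term is $O(|b_k|)$, so the series converges locally uniformly.

Consider the disjoint half-disks $H_k=\{x\in\mathbb H:|x-x_k|\le x_k^{1/2}\}$. Outside their union the series is $O(\sum x_k^{-J})$, which is as small as we wish. On $H_k$ we have $h=2\pi m_k+O(x_k^{-J})$ and $\sum_{j\ne k}|b_j|=O(x_k^{-J})$. Hence
$$(\xi,z')=\Gamma_k\circ b_k+O(\lambda_k^{-4})\quad\text{on }H_k.\tag{6.8}$$
In particular $z'\in W$ everywhere. Put $F=(z',z_n)$, where
$$z_n=\ell_0\exp\big(i\theta(1+\xi)+iL\log(z_1+\tfrac34)\big).$$
We use the branch of the logarithm on $\mathbb H$ which, outside the half-disks, is close to $ih+\operatorname{Log}(\frac9{20}+\frac3{10}e^{-ih})$. On $H_k$ this branch equals $\operatorname{Log}(z_1+\frac34)+2\pi im_k$. Indeed, this holds on the semicircle bounding $H_k$, and $\operatorname{Re}z_1>-3/5$ on $H_k$.

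Outside the half-disks, $\vartheta\circ F$ is close to $1+\theta$ and $|z_n|\le C\ell_0$, where $C$ depends only on $\varepsilon$, $J$ and $Q$. Fix $\ell_0<1/C$. Then these points are mapped into $D$.

On $H_k$ the mapping $F$ is given by formula (6.5) at the point (6.8). There $\chi=0$, $0<\vartheta<3/2$ and $|z_n|\asymp\ell_k$. So the image lies in $B$ and meets no other chart. By Lemma 6.2(2), it avoids the set deleted in the $k$-th chart. Thus $F(\mathbb H)\subset D$.

Now fix a large $k$ and put $\lambda=\lambda_k$. The function $b^{2J}$ is conformal near $0$ and unimodular on the real axis there. Let $E'_k$ be the preimage of $E_k$ under the corresponding branch of $b_k$ near $x_k$. By (6.8) and Lemmas 6.2 and 6.5, $|f_k\circ F|\ge1/2$ on $E'_k$.

Identify $\mathbb H$ with $\mathbb D$ by the Cayley transform. The measure $(1-|\zeta|)^\beta dA$ becomes comparable to $(\operatorname{Im}x)^\beta|x+i|^{-2\beta-4}dA$. Since $x_k\asymp1/\eta$, Lemma 6.2(3) gives
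$$\|C_Ff_k\|^p_{A^p_\beta(\mathbb D)}\ge c\,\lambda^{-n(\beta+1)-1}\eta^{(n+4)(\beta+2)}.$$
By Lemma 6.5, the ratio $\|C_Ff_k\|^p_{A^p_\beta(\mathbb D)}/\|f_k\|^p_{A^p_\alpha(D)}$ is at least $c\lambda_k^{s}$, where
$$s=n\Big(\alpha+n-\frac1n-\beta\Big)-\varepsilon\big(2n(n+\alpha+1)+(n+4)(\beta+2)\big).$$
If $\varepsilon$ was chosen small enough, then $s>0$ and the ratio tends to infinity. ∎

## 7. Two further examples

The last theorem shows that smoothness of the boundary cannot replace (4.1) in Theorem 4.2. It also shows that (5.1) cannot be dropped from Theorem 5.2.

**Theorem 7.1.** *Let $n\ge2$ and $F(\zeta)=(\zeta,0,\dots,0)$. There are hyperconvex domains $D_1,D_2\subset\mathbb C^n$ containing $F(\mathbb D)$ such that, for all $p>0$ and $\alpha\ge-1$:*

1. *$C_F$ is not bounded from $A^p_\alpha(D_1)$ into $A^p_\beta(\mathbb D)$ for any $\beta$;*
2. *$D_2$ has $C^\infty$ boundary, and $C_F$ is not bounded from $A^p_\alpha(D_2)$ into $A^p_{\alpha+n-1}(\mathbb D)$.*

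*Proof.* Let $q$ be a smooth positive nondecreasing function on $(0,\infty)$, equal to $1$ for large arguments, with $\int_0^1dy/q(y)=\infty$. A positive solution of $\varphi'=q(\varphi)$ is a smooth convex function on $\mathbb R$ with $\varphi(-\infty)=0$ and $0<\varphi'\le1$. With $w=(z_2,\dots,z_n)/z_1$, put
$$g(z)=\log|z_1|+\varphi(\log|w|).$$
This function extends continuously to $\mathbb C^n\setminus\{0\}$ and is plurisubharmonic and logarithmically homogeneous. So it is the Green function with pole $0$ of the bounded hyperconvex domain $D=\{g<0\}$, which contains $F(\mathbb D)$.

Where $g$ is smooth, $\mu_{g,-t}=d^cg\wedge(dd^cg)^{n-1}$. Integration along the circles $\{e^{is}z\}$ shows that the image of this measure in the $w$-space is $(dd^c\varphi(\log|w|))^{n-1}$. Thus $\log|w|$ has the distribution $d\big((\varphi')^{n-1}\big)$, which accounts for the whole unit mass. For $f=z_1^j$ and $k=jp$ we get
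$$M_{|f|^p}(t)=e^{-kt}I(k),\qquad I(k)=\int e^{-k\varphi}\,d\big((\varphi')^{n-1}\big)=\int_0^\infty q(y/k)^{n-1}e^{-y}dy.$$
Hence $\|f\|^p_{A^p_\alpha(D)}\asymp k^{-\alpha-1}I(k)$, while $\|C_Ff\|^p_{A^p_\beta(\mathbb D)}\asymp k^{-\beta-1}$. Boundedness of $C_F$ therefore requires
$$I(k)\ge ck^{\alpha-\beta}.\tag{7.1}$$

For (1), take $q(y)=e^{-1/y}$ near $0$. Then $I(k)$ decreases faster than any power of $k$, and (7.1) fails.

For (2), take $q(y)=y/\omega(\log(1/y))$ near $0$, where
$$\omega(s)=\frac1{s^2}+\sum_{i\ge1}\frac{i}{\cosh((s-2^i)/2)}.$$
For large $s$ we have $|\omega'|\le\omega/2$ and $|\omega^{(m)}|\le C_m\omega$. Moreover, $\int_1^s\omega$ tends to infinity and is $O(\log^2s)$. So $q$ is admissible.

Write $\varphi(x)=e^{-s}$. Then $dx=-\omega\,ds$. As $x\to-\infty$, this gives $|x|=O(\log^2s)$ and $\varphi^{(m)}(x)=O(s^{2m}e^{-s})$. Hence $\varphi(\log|w|)$ is smooth and flat at $w=0$, and $D$ has $C^\infty$ boundary.

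Finally, $|\omega'|\le\omega/2$ implies that, for $y/k$ small,
$$q(y/k)\le\frac{y\max\{y,1/y\}^{1/2}}{k\,\omega(\log k)}.$$
Therefore $I(k)\le C(k\,\omega(\log k))^{1-n}+e^{-ck}$. Since $\omega(2^i)\ge i$, the numbers $k^{n-1}I(k)$ tend to $0$ along the values $k=jp$ nearest to $\exp(2^i)$. This contradicts (7.1) with $\beta=\alpha+n-1$. ∎
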